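\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Span}{span}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}\newcommand{\h}{\mathfrak h}
\newcommand{\f}{\mathfrak f}\newcommand{\kk}{\mathfrak k}
\newcommand{\m}{\mathfrak m}\newcommand{\n}{\mathfrak n}
\newcommand{\q}{\mathfrak q}\newcommand{\s}{\mathfrak s}
\newcommand{\so}{\mathfrak{so}}\newcommand{\co}{\mathfrak{co}}
\newcommand{\gl}{\mathfrak{gl}}\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\sR}{\mathscr R}\newcommand{\sP}{\mathscr P}\newcommand{\sF}{\mathscr F}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}

\title{On holonomy of Weyl connections beyond Lorentzian signature}
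\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the holonomy algebras of non-closed Weyl connections of index two. We also classify those of non-closed conformal products in every signature and every dimension at least five. In both cases each Berger algebra is a holonomy algebra. For every index at least six we give a non-closed Berger algebra that is not a holonomy algebra.

\medskip\noindent{\bf MSC 2020:} 53C29; 53C18; 53B30.

\noindent{\bf Keywords:} Weyl connection; holonomy algebra; Berger algebra; conformal product; index two.
\end{abstract}

\section{Introduction}

The irreducible holonomy groups of torsion-free connections are known \cite{Ber,MS}, and so are the connected holonomy groups of Lorentzian metrics \cite{BI,Lei,Gal06}. For metrics of index two the known results are partial, see e.g. \cite{GalN,GalK,GalE}.

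The holonomy algebras of non-closed Weyl connections were found in Riemannian signature by Belgun and Moroianu \cite{BM} and Grabbe \cite{Gr}, and in dimension three by Godli\'nski and Nurowski \cite{GN}. The work closest to ours is that of Dikarev \cite{Dik}, who treated Lorentzian signature. His classification is applied in \cite{DG,DGS}.

This paper gives the classification in signature $(2,n)$. It does not require the classification of metric holonomy in that signature, because a non-zero Faraday form forces the holonomy algebra to be large. Two of our theorems hold in all signatures, and one of them adds a family to the Lorentzian list of \cite{Dik}.

One would like the same statement for every index: a list of the non-closed Berger algebras, each of them a holonomy algebra. We show that this is false for index at least six. We also show that a list in index $m$ would contain a list of all Berger subalgebras of $\gl(m,\R)$. Whether all non-closed Berger algebras of index $3$, $4$ or $5$ are holonomy algebras is left open.

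Section~\ref{Pre} fixes the notation and Section~\ref{Main} states the results. Section~\ref{Aux} contains two lemmas from linear algebra, and Section~\ref{Curv} studies curvature tensors. In Sections~\ref{P1}--\ref{P4} we show that every Berger algebra under consideration is on our lists. In Section~\ref{Real} we construct the connections. Section~\ref{P6} treats higher index.

\section{Preliminaries}\label{Pre}

A Weyl connection is a torsion-free connection that preserves a conformal class of pseudo-Riemannian metrics. Its holonomy algebra lies in $\co(V)=\R\id\oplus\so(V)$, where $V$ is a pseudo-Euclidean space. The index of $V=\R^{r,s}$ is $\min(r,s)$. A subalgebra $\g\subset\co(V)$ is \emph{non-closed} if $\g\not\subset\so(V)$. It is \emph{decomposable} if it preserves a proper non-zero non-degenerate subspace, and \emph{weakly irreducible} otherwise. We write $\bar\g$ for the projection of $\g$ to $\so(V)$, and $\g'=\g\cap\so(V)$.

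We identify $\so(V)$ with $\Lambda^2V$ by $(X\wedge Y)Z=(X,Z)Y-(Y,Z)X$. The invariant scalar product on $\so(V)$ is $\la A,X\wedge Y\ra=(AX,Y)$.

\begin{definition}
For $\g\subset\gl(V)$, let $\sR(\g)$ be the space of linear maps $R:\Lambda^2V\to\g$ for which the cyclic sum of $R(X,Y)Z$ vanishes. If their values span $\g$, then $\g$ is a \emph{Berger algebra}.

For $\h\subset\so(E)$, let $\sP(\h)$ be the space of linear maps $P:E\to\h$ for which the cyclic sum of $(P(X)Y,Z)$ vanishes. If their values span $\h$, then $\h$ is a \emph{weak Berger algebra}.
\end{definition}

By the Ambrose--Singer theorem, the holonomy algebra of a torsion-free connection is a Berger algebra. We put $\g^{(1)}=\{\varphi:V\to\g\mid\varphi(X)Y=\varphi(Y)X\}$. The maps $\varphi_Z(X)=Z\wedge X+(Z,X)\id$ belong to $\co(V)^{(1)}$ and exhaust it.

Let $W\subset V$ be a (totally) isotropic subspace. A \emph{Witt decomposition} is $V=W\oplus E\oplus W^*$, where $W^*$ is isotropic and dual to $W$, and $E=(W\oplus W^*)^\perp$. Let $p_a\in W$ and $q_a\in W^*$ be dual bases. The element $H=\sum p_a\wedge q_a$ acts on $W,E,W^*$ by $-1,0,1$. It grades $\so(V)$ as follows:
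$$\s_2=\Lambda^2W,\quad \s_1=W\wedge E,\quad \s_0=\gl(W)\oplus\so(E),\quad \s_{-1}=W^*\wedge E,\quad \s_{-2}=\Lambda^2W^*.$$
For $x,y\in E$ we have
\begin{equation}\label{br}
[p_a\wedge x,q_b\wedge y]=\delta_{ab}\,x\wedge y+(x,y)\,p_a\wedge q_b .
\end{equation}
If $\g$ preserves $W$, its projections to $\R\id\oplus\s_0$ and to $\s_0$ are denoted by $\g_0$ and $\bar\g_0$. Its projection to $\so(E)$ is called the \emph{screen algebra}.

We use the following published results.
\begin{itemize}
\item[(A)] A subalgebra of $\so(n)$ is a weak Berger algebra if and only if it is a Riemannian holonomy algebra \cite{Lei}.
\item[(B)] A weakly irreducible proper subalgebra of $\so(1,m+1)$ preserves a null line $\R p$ \cite{DO}. It is of one of four types \cite{BI}, reproduced in \cite[Theorem~2]{Dik}. In each type it contains $p\wedge Ax$ for all $A$ in its screen algebra and all $x\in E$.
\item[(C)] A proper irreducible subalgebra of $\so(2,m)$ is either contained in $\mathfrak u(1,m/2)$ or is the irreducible $\so(1,2)\subset\so(2,3)$ \cite{DL}.
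\item[(D)] The first cohomology of a reductive Lie algebra with values in a semisimple module without trivial summands is zero \cite{HS}.
\end{itemize}

\section{Main results}\label{Main}

We start with conformal products.

\begin{definition}
A pair $(\f,D)$, where $\f\subset\so(V)$ is a subalgebra, is \emph{admissible} in each of the following two cases.
\begin{itemize}
\item $\f=\so(V)$ and $D=0$. In this case we put $Z=V$.
\item $\f$ preserves an isotropic subspace $Z\ne0$ and contains $p\wedge p^\perp$ for all $p\in Z$. The element $D$ is $p_1\wedge q_1$ for a Witt decomposition with $W=Z$. If $\dim Z=1$, the screen algebra of $\f$ is a weak Berger algebra.
\end{itemize}
\end{definition}

\begin{theorem}\label{T1}
Let $V=V_1\oplus V_2$ be an orthogonal decomposition of any signature, with $\dim V_1\ge3$ and $V_2\ne0$. A non-closed subalgebra $\g\subset\co(V)$ preserving it is a Berger algebra if and only if
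\begin{equation}\label{prod}
\g=\R(\id+D_1+D_2)\oplus\f_1\oplus\f_2
\end{equation}
for admissible pairs $(\f_i,D_i)$ in $V_i$.
\end{theorem}

\begin{remark*}
In Lorentzian signature $\f_1$ may be of type 3 in the sense of \cite{BI}. This family is missing from \cite[Theorem~3]{Dik}. An example on $\R^{1,3}\oplus\R$ is
$$\Span\{\id+p\wedge q,\ e_1\wedge e_2+p\wedge q,\ p\wedge e_1,\ p\wedge e_2\}.$$
It neither contains $\id$ nor annihilates a non-zero vector, whereas each algebra in that theorem does one of the two.
\end{remark*}

\begin{theorem}\label{T2}
Let $V$ have any signature and $\dim V\ge3$. Suppose that $\g\subset\co(V)$ preserves a null line $\R p$ and contains $p\wedge p^\perp$. Then $\g$ is a Berger algebra if and only if its screen algebra is a weak Berger algebra.
\end{theorem}

In index two, the screens in these theorems are Euclidean or Lorentzian. The weak Berger algebras are then given by (A) and by Lemma~\ref{Lor} below.

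Now let $V=\R^{2,n+2}$. For an isotropic plane $U=\Span\{p_1,p_2\}$ we write $V=U\oplus E\oplus U^*$, with $E$ Euclidean of dimension $n$, and $z=p_1\wedge p_2$. The space $U\wedge E$ has the symplectic form
$$\Omega(p_1\wedge x_1+p_2\wedge x_2,\ p_1\wedge y_1+p_2\wedge y_2)=(x_1,y_2)-(x_2,y_1),$$
and $[\nu,\nu']=\Omega(\nu,\nu')z$. A subspace $\n\subset U\wedge E$ is \emph{coisotropic} if it contains its $\Omega$-complement $\n^\Omega$. For such an $\n$ and a line $\ell\subset U$ put
$$E_\ell=\{x\in E\mid \ell\wedge x\subset\n^\Omega\}.$$
The spaces $E_\ell$ are mutually orthogonal, so only finitely many are non-zero. An algebra that preserves $U$ and $\n$ therefore preserves each $\ell$ with $E_\ell\neq0$, and its screen algebra preserves each $E_\ell$.

\begin{theorem}\label{T3}
Let $n\ge1$. A non-closed subalgebra $\g\subset\co(2,n+2)$ is a Berger algebra if and only if, for a suitable Witt decomposition, it is one of the following.
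\begin{enumerate}
\item $\co(2,n+2)$.
\item A Berger algebra from Theorem~\ref{T1} or Theorem~\ref{T2}.
\item An algebra that preserves $U$, contains $z$, and has $\n=\g\cap(U\wedge E)$ coisotropic, subject to two conditions for each $\ell=\R p$ with $E_\ell\ne0$:
\begin{itemize}
\item the restriction $\h_\ell\subset\so(E_\ell)$ of the screen algebra is a Riemannian holonomy algebra;
\item for each $A\in\h_\ell$ there is $Y\in V$ with $A+p\wedge Y\in\g$.
\end{itemize}
\item $\R(\id+H)\oplus\bigoplus_{i=1}^k\big(\h_i\ltimes(\ell_i\wedge E_i)\big)$. Here $k\ge3$, the lines $\ell_i\subset U$ are distinct, $E=\bigoplus E_i$ is an orthogonal sum of non-zero spaces, and $\h_i\subset\so(E_i)$ are Riemannian holonomy algebras.
\item $\R(\id+H)\oplus\{A+\psi(A)\,p_1\wedge q_2\mid A\in\h\}\oplus(p_1\wedge E)$. Here $\h\subset\so(E)$ is a Riemannian holonomy algebra, and $\psi:\h\to\R$ is a non-zero linear map vanishing on $[\h,\h]$.
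\end{enumerate}
\end{theorem}

Item 3 contains $\g_0\ltimes(\s_1\oplus\s_2)$ for every non-closed subalgebra $\g_0\subset\R\id\oplus\gl(2,\R)\oplus\so(n)$. This is why it is given by conditions rather than by a table. The same freedom was observed for metrics by Galaev \cite{GalN}.

For $n=0$ write $\so(2,2)=\Lambda^+\oplus\Lambda^-$, where $\Lambda^\pm\cong\sll(2,\R)$. The non-zero nilpotent elements of $\Lambda^\pm$ are the bivectors $z$ of isotropic planes.

\begin{theorem}\label{T4}
A non-closed subalgebra $\g\subset\co(2,2)$ is a Berger algebra if and only if it is one of the following:
\begin{enumerate}
\item any algebra containing a non-zero nilpotent element of $\Lambda^+$ or $\Lambda^-$;
\item an algebra \eqref{prod}, where $V_1,V_2\neq0$ have any dimensions;
\item $\R\id\oplus\R\xi$, where $\xi\in\Lambda^\pm$ is non-zero and semisimple;
\item $\R\id\oplus\so(2,\C)$.
\end{enumerate}
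\end{theorem}

\begin{theorem}\label{T5}
Every algebra listed in Theorems~\ref{T1}--\ref{T4} is the holonomy algebra of a smooth Weyl connection.
\end{theorem}

Thus Theorems~\ref{T3} and~\ref{T4} classify the holonomy algebras of non-closed Weyl connections of index two. Theorem~\ref{T5} also implies the ``if'' parts of Theorems~\ref{T1}--\ref{T4}.

Finally, let $W\subset V$ be isotropic of dimension $m\ge2$, and let $Q=V/W^\perp$. For a subalgebra $\kk\subset\gl(Q)$, let $\g(\kk)$ consist of the elements of $\co(V)$ that preserve $W$ and induce an element of $\kk$ on $Q$. It contains $\id-H$, so it is non-closed.

\begin{theorem}\label{T6}
The algebra $\g(\kk)$ is a Berger algebra if and only if $\kk$ is one. For $m=6$ there is a Berger algebra $\kk$ such that $\g(\kk)$ is not a holonomy algebra of a Weyl connection. Hence in every signature of index at least six, some non-closed Berger algebra is not a holonomy algebra.
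\end{theorem}

\section{Auxiliary results}\label{Aux}

Suppose that $\h$ preserves an orthogonal decomposition $E=E'\oplus E''$. The cyclic identity, with one argument in one summand and two in the other, gives
\begin{equation}\label{Psplit}
P(E')\subset\so(E'),\qquad P(E'')\subset\so(E'')\qquad\text{for all }P\in\sP(\h).
\end{equation}

\begin{lemma}\label{Lor}
The weak Berger algebras on a Lorentzian space are the sums $\h'\oplus\h''\subset\so(E')\oplus\so(E'')$. Here $E''$ is Euclidean, $\h''$ is a Riemannian holonomy algebra, and $\h'$ is any weakly irreducible subalgebra of $\so(E')$.
\end{lemma}
\begin{proof}
By \eqref{Psplit} and (A), it suffices to show that every weakly irreducible $\h'$ is a weak Berger algebra. For $\so(E')$ use the maps $P(X)=Y\wedge X$. Otherwise apply (B). Given $\xi\in\h'$ with screen part $A$, put $P(q)=\xi$, $P(p)=0$, and $P(x)=\frac12p\wedge Ax$ for $x$ in the screen. Then $P\in\sP(\h')$.
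\end{proof}

\begin{lemma}\label{Symp}
Let $E$ be Euclidean.
\begin{itemize}
\item[(a)] Each Lagrangian subspace of $U\wedge E$ has the form $\bigoplus\ell_i\wedge E_i$, with distinct lines $\ell_i$ and an orthogonal decomposition $E=\bigoplus E_i$.
\item[(b)] Let $\n$ be coisotropic and $E_0=(\bigoplus E_\ell)^\perp$. Then $\so(E_0)$ is contained in
$$\mathfrak b=\Span\{x_1\wedge x_2\mid p_1\wedge x_1+p_2\wedge x_2\in\n\}.$$
\end{itemize}
\end{lemma}
\begin{proof}
(a) Only finitely many $E_\ell$ are non-zero, so we can choose $p_2$ such that the subspace meets $p_2\wedge E$ trivially. It then equals $\{p_1\wedge x+p_2\wedge Sx\}$ with $S$ symmetric. Diagonalize $S$.

(b) Let $A\in\so(E)$ be orthogonal to $\mathfrak b$. The symmetric form $\Omega(A\cdot,\cdot)$ then vanishes on $\n$, so $A\n\subset\n^\Omega\subset\n$. As $A$ is semisimple, $\n=(\n\cap U\wedge\ker A)\oplus A\n$. Hence $A\n$ is both isotropic and coisotropic in $U\wedge AE$. By (a), $AE\subset\bigoplus E_\ell$. Thus $AE_0=0$, and $A$ is orthogonal to $\so(E_0)$.
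\end{proof}

\section{Algebraic curvature tensors}\label{Curv}

Write $R\in\sR(\g)$ as $R(\eta)=\bar R(\eta)+\la F,\eta\ra\id$ with $\bar R(\eta)\in\so(V)$. The element $F\in\so(V)$ is the \emph{Faraday form} of $R$. These forms make up a $\bar\g$-submodule $\sF\subset\so(V)$. If $\g$ is a non-closed Berger algebra, then $\sF\ne0$.

\begin{lemma}\label{Key}
\begin{itemize}
\item[(a)] $\bar R-\bar R^*=\ad F$.
\item[(b)] For each $T\in V$, the map $X\mapsto\bar R(T,X)+(T,X)F$ lies in $\sP(\so(V))$.
\item[(c)] If $m\in\so(V)$ is orthogonal to $\g'$, then
\begin{equation}\label{key}
R(m)=[F,m]+cF+\la F,m\ra\id
\end{equation}
for some $c\in\R$. If $m$ is orthogonal to $\bar\g$, then $c=0$.
\end{itemize}
\end{lemma}
\begin{proof}
The tensor $\frac12(\varphi_{FX}(Y)-\varphi_{FY}(X))=\frac12[F,X\wedge Y]+(FX,Y)\id$ satisfies the Bianchi identity. Hence $\bar R=S+\frac12\ad F$ with $S\in\sR(\so(V))$. Since $S$ is self-adjoint and $\ad F$ is skew, (a) follows.

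The maps $S(T,\cdot)$ and $FT\wedge\cdot$ lie in $\sP(\so(V))$. The cyclic sum of $\frac12((T\wedge FX)Y,Z)$ is minus that of $(T,X)(FY,Z)$. This gives (b).

For (c) we may assume that $\id+\xi\in\g$ for some $\xi\in\so(V)$, since otherwise $F=0$ and $R^*m=0$. Then $\bar R(\eta)-\la F,\eta\ra\xi\in\g'$ for all $\eta$. So $\bar R^*m=\la\xi,m\ra F$, and (a) gives \eqref{key} with $c=\la\xi,m\ra$.
\end{proof}

Let $\g$ preserve an isotropic subspace $W$. For a subspace $L\subset\so(V)$, let $L_j\subset\s_j$ be the projection of $L\cap\s_{\ge j}$. Put $\n_j=(\g')_j$ and $\m_j=(\g'^\perp)_j$. Then $\m_j$ is the annihilator of $\n_{-j}$ in $\s_j$. In particular, $\m_j=\s_j$ for $j>0$.

\begin{lemma}\label{Gr}
\begin{itemize}
\item[(a)] The algebra $\bar\g_0$ preserves $\sF_j$ and $\n_j$, and $[\sF_j,\n_i]\subset\sF_{i+j}$.
\item[(b)] Let $i\neq0$. Then $[\sF_j,\m_i]$ lies in $\n_{i+j}$ if $i+j>0$, lies in $\bar\g_0$ if $i+j=0$, and is zero if $i+j<0$.
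\item[(c)] If $H\in\bar\g_0$, then for a suitable Witt decomposition $\g=\g_0\oplus\n_1\oplus\n_2$, and $\sR(\g)$ is spanned by homogeneous tensors. We then say that $\g$ is \emph{graded}.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) is clear. For (b), take the leading term in \eqref{key}. The term $cF$ vanishes if $i>0$, and it has higher degree if $i<0$. For (c), note that each element of $H+\s_{\ge1}$ is conjugate to $H$ under $\exp\s_{\ge1}$.
\end{proof}

Now let $W=\R p$, and let $\h\subset\so(E)$ be the screen algebra, with $E\neq0$. Write $F=q\wedge Z+\mu H+A_F+p\wedge Y_F$ with $A_F\in\so(E)$ and $Z,Y_F\in E$. Let $\pi$ be the projection to $\so(E)$.

\begin{lemma}\label{Line}
\begin{itemize}
\item[(a)] We have $A_F\in\h$. The values of $\pi\bar R$ lie in the span of the values of $\sP(\h)$.
\item[(b)] Let $\g$ be a Berger algebra, and let $\h$ preserve an orthogonal decomposition $E=E'\oplus E''$. Suppose that $E'\neq0$, $p\wedge E'\subset\g$ and $p\wedge E''\not\subset\g$. Then each $F\in\sF$ lies in $p\wedge V$ and annihilates $E'$. The restriction $\h'\subset\so(E')$ of $\h$ is a weak Berger algebra. For each $A\in\h'$ there is $Y\in V$ with $A+p\wedge Y\in\g$.
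\item[(c)] Write $\sF_1=p\wedge\mathcal Y$. Suppose that $\mathcal Y\ne0$ and that $\mathcal Y$ contains no non-zero $\h$-invariant isotropic subspace. Then either $p\wedge E\subset\g$, or $\g$ is decomposable.
\end{itemize}
\end{lemma}
\begin{proof}
(a) For $X,Y\in E$ the Bianchi identity gives $(R(X,Y)q,p)=0$, that is, $\la\bar R(X,Y),H\ra=(A_FX,Y)$. By Lemma~\ref{Key}(a), $\pi\bar R(p,q)=A_F$. So $A_F\in\h$. By Lemma~\ref{Key}(b), the maps
$$P_T(X)=\pi\bar R(T,X)+(T,X)A_F,\qquad T\in V,\ X\in E,$$
lie in $\sP(\h)$. Since $P_X(X)=(X,X)A_F$, their values span the image of $\pi\bar R$.

(b) For $X\in E'$ and $X'\in E''$, the element $m=X\wedge X'$ is orthogonal to $\bar\g$, so \eqref{key} applies with $c=0$. The $\s_{-1}$-component of $R(m)$ must vanish, which gives $Z=0$. The screen component $A_FX\wedge X'+X\wedge A_FX'$ lies in $\h\cap(E'\wedge E'')=0$. So $A_F$ is scalar on $E'$ and on $E''$, and hence $A_F=0$. What remains is
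$$R(X,X')=(X',Y_F)\,p\wedge X-(X,Y_F)\,p\wedge X'.$$
As $p\wedge E''\not\subset\g$, we get $Y_F\perp E'$, and so $FE'=0$.

For $X\in E'$, the element $R(T,X)$ therefore lies in $\g'$. Its screen part is $P_T(X)$, which lies in $\so(E')$ by \eqref{Psplit}. By (a) and \eqref{Psplit}, these screen parts span $\h'$. An element of $\g'$ with screen part $A$ has the form $A+p\wedge Y$.

(c) Write $\m_{-1}=q\wedge K$, so that $\n_1=p\wedge K^\perp$. By Lemma~\ref{Gr}(b) and \eqref{br},
$$Y\wedge k+(Y,k)H\in\bar\g_0\qquad\text{for }Y\in\mathcal Y,\ k\in K.$$
The space $\mathcal Y$ is non-degenerate and invariant. For a non-null $Y\in\mathcal Y$ we get $(Y\wedge k)Y\in\mathcal Y$, hence $k\in\mathcal Y$. Thus $K\subset\mathcal Y$, and $K$ is non-degenerate. If $K=0$, then $p\wedge E\subset\g$. Otherwise take $Y=k$ non-null. Then $H\in\bar\g_0$, so $\g=\g_0\oplus(p\wedge K^\perp)$ preserves $K$.
\end{proof}

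Part (a) proves the ``only if'' part of Theorem~\ref{T2}.

\section{Proof of Theorem~\ref{T1}}\label{P1}

Put $\f_i=\g\cap\so(V_i)$. As in \cite[Theorem~6]{Dik}, the Bianchi identity shows that $R(\Lambda^2V_1)$ annihilates $V_2$, and that $R(\Lambda^2V_2)$ annihilates $V_1$. Hence $R|_{\Lambda^2V_i}\in\sR(\f_i)$ and $\sF\subset V_1\wedge V_2$. For $X\in V_1$ and $Y\in V_2$, formula \eqref{key} gives
\begin{equation}\label{mix}
R(X,Y)=FX\wedge Y+X\wedge FY+(FX,Y)\id .
\end{equation}
If $F=z_1\wedge z_2$ with $z_i\in V_i$, this reads
\begin{equation}\label{mix1}
R(X,Y)=(z_2,Y)\,z_1\wedge X+(z_1,X)\,z_2\wedge Y+(z_1,X)(z_2,Y)\id .
\end{equation}

Let $Z_1=\sF V_2$ and $Z_2=\sF V_1$. These subspaces are non-zero and invariant. By \eqref{mix}, the projection of $\g$ to $\so(V_i)$ contains $Z_i\wedge V_i$. Since $(y\wedge X)y'=(y,y')X-(X,y')y$, each $Z_i$ is either isotropic or equal to $V_i$.

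Let $\q_i$ be the span of all $y\wedge X$ with $y\in Z_i$, $X\in V_i$ and $(y,X)=0$. If $Z_i=V_i$, then $\q_i=\so(V_i)$. Otherwise $\q_i=\sll(Z_i)\oplus\s_1\oplus\s_2$ in the grading of $\so(V_i)$ defined by $Z_i$. Choose $D_i$ as in the definition of an admissible pair. In both cases $y\wedge X\equiv(y,X)D_i$ modulo $\q_i$ for all $y\in Z_i$ and $X\in V_i$.

\medskip\noindent\textbf{Step 1. The complexification $\sF_\C$ contains a non-zero element $z_1\wedge z_2$.}
We work over $\C$. For $F\in\sF_\C$, $X\in V_1$ and $Y\in V_2$ we have $[F,X\wedge Y]\in\bar\g_\C$. Therefore
$$\Phi(X,Y)=F^2X\wedge Y+2FX\wedge FY+X\wedge F^2Y\in\sF_\C .$$
Suppose that $F$ is injective on $V_1$. Take an eigenvector $X$ of $F^2$, and $Y$ with $FY\notin\C X$. Then $\Phi(X,Y)$ is a non-zero tensor in $V_1\otimes V_2$ of rank at most $2<\dim V_1$. So we may assume that $F\ne0$ annihilates a non-zero $X_0\in V_1$. One of the following now gives the required element.
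\begin{itemize}
\item If $F^2V_2\neq0$, use $\Phi(X_0,Y)=X_0\wedge F^2Y$.
\item If $F^2V_2=0$ and $F^2X\ne0$, use $\Phi(X,FX)=FX\wedge F^2X$.
\item If $F^2=0$, use $\Phi(X,Y)=2FX\wedge FY$.
\end{itemize}

\noindent\textbf{Step 2. $\sF=Z_1\wedge Z_2$.}
By \eqref{mix1}, $(\f_1)_\C$ contains $z_1\wedge z_1^\perp$, where the complement is taken in $V_1$. Moreover, $\f_1$ is normalized by $Z_1\wedge V_1$.

If $Z_1$ is isotropic, the transitivity of $GL(Z_1)$ gives $\q_1\subset\f_1$. If $Z_1=V_1$, then $\f_1$ is a non-zero ideal of $\so(V_1)$, and it is all of $\so(V_1)$. This needs comment only for $\dim V_1=4$. There $z_1\wedge z_1^\perp$ lies in neither simple ideal, because a reflection fixing $z_1$ interchanges the two.

In both cases $\q_1\subset\g$ acts absolutely irreducibly on $Z_1$ and trivially on $Z_2$. Hence $\sF=Z_1\wedge Z_2$.

\medskip
By \eqref{mix1}, the elements $R(X,Y)$ with $X\in V_1$ and $Y\in V_2$ span
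$$\mathfrak a=\R(\id+D_1+D_2)\oplus\q_1\oplus\q_2 .$$
Since $\g$ is a Berger algebra, it has the form \eqref{prod}, and $\f_i$ is spanned by $\q_i$ and the values of $\sR(\f_i)$. If $Z_i$ is a null line, Lemma~\ref{Line}(a) shows that the screen algebra of $\f_i$ is a weak Berger algebra. So both pairs are admissible.\qed

\section{Proof of Theorem~\ref{T3}}\label{P3}

Let $\g$ be a non-closed Berger algebra. First suppose that it is irreducible, and apply (C).

If $\bar\g=\so(V)$, then $\g=\co(V)$. If $\bar\g$ commutes with a complex structure $J\in\so(V)$, the Bianchi identity gives $F\wedge J=0$. As $\dim V\ge6$, this forces $F=0$, which is impossible.

Let $\bar\g=\so(1,2)\subset\so(2,3)$. The module $\m=\bar\g^\perp$ is irreducible of dimension $7$, so $\sF$ contains $\bar\g$ or $\m$. By \eqref{key}, $[\sF,\m]\subset\bar\g$. But $[\bar\g,\m]=\m$. Also $[\m,\m]\not\subset\bar\g$, since $\so(5,\C)$ has no symmetric subalgebra of dimension $3$. So this case does not occur.

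By Theorems~\ref{T1} and~\ref{T2} we may now assume the following:
\begin{itemize}
\item[$(*)$] $\g$ is weakly irreducible and not irreducible, and $p\wedge p^\perp\not\subset\g$ for every invariant null line $\R p$.
\end{itemize}

Suppose that $U$ is an invariant isotropic plane. For $f=p_1\wedge x_1+p_2\wedge x_2$ put $f^\sharp=q_1\wedge x_2-q_2\wedge x_1$. Then $[z,f^\sharp]=f$ and $\la\nu,f^\sharp\ra=\Omega(\nu,f)$ for $\nu\in\s_1$. Hence
\begin{equation}\label{sharp}
\m_{-1}=(\n_1^\Omega)^\sharp,\qquad [z,\m_{-1}]=\n_1^\Omega .
\end{equation}
Let $\kk$ denote the projection of $\bar\g_0$ to $\gl(U)$.

\subsection*{Step 1. There is an invariant isotropic plane with $z\in\sF$}

Suppose that there is none. Then Lemma~\ref{Line}(c) and $(*)$ give
\begin{equation}\label{none}
\sF\cap(p\wedge p^\perp)=0\quad\text{for every invariant null line }\R p .
\end{equation}

\noindent\textbf{Case 1: $\g$ preserves no isotropic plane.}
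Then $\g$ preserves a null line $\R p$, and all invariant subspaces of the screen are non-degenerate. Use the grading defined by $\R p$. We have $\m_{-1}=q\wedge K$, $\n_1=p\wedge K^\perp$ and $\sF_1=0$.

Let $\mu H+A\in\sF_0$. By Lemma~\ref{Gr}, $A=\mu$ on $K^\perp$ and $A=-\mu$ on $K$. As $A$ is skew, $\mu=0$ and $A=0$. So $\sF_0=0$, and $\sF_{-1}$ contains some $q\wedge Z$ with $(Z,Z)\ne0$. By \eqref{br}, the relation $[q\wedge Z,\n_1]\subset\sF_0=0$ gives $\n_1=0$. The relation $[q\wedge Z,p\wedge Z]\in\bar\g_0$ gives $H\in\bar\g_0$. Thus $\g=\g_0$ preserves $E$, contrary to $(*)$.

\medskip
In the remaining cases $\g$ preserves a plane $U$. We use its grading, and $\sF_2=0$.

\medskip\noindent\textbf{Case 2: $\sF_1\neq0$.}
By Lemma~\ref{Gr}(a), $\sF_1\subset\n_1^\Omega$. By \eqref{sharp} and Lemma~\ref{Gr}(b), $[\sF_1,\sF_1^\sharp]\subset\bar\g_0$. We claim that $H\in\bar\g_0$ and $\kk=\gl(U)$.

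If all elements of $\sF_1$ are decomposable, then $\sF_1\subset p\wedge E$ for some $p\in U$, or $\sF_1=U\wedge x$. The first possibility makes $\R p$ invariant and contradicts \eqref{none}. In the second, \eqref{br} gives $\gl(U)\subset\bar\g_0$.

Otherwise we can choose the basis of $U$ so that $f=p_1\wedge x_1+p_2\wedge x_2\in\sF_1$ with $x_1,x_2$ orthonormal. Put $C=p_2\wedge q_1-p_1\wedge q_2$ and $f'=p_1\wedge x_2-p_2\wedge x_1$. Then
$$[f,f^\sharp]=C+2x_1\wedge x_2,\qquad [C+2x_1\wedge x_2,f]=3f',\qquad [f,f'^\sharp]=-H .$$
So $f'\in\sF_1$, the algebra $\g$ is graded, and $\kk$ is either $\gl(U)$ or $\Span\{H,C\}$.

Assume that $\kk=\Span\{H,C\}$. Take $R$ homogeneous with $F=f$. Then $R(q_1,q_2)=0$, and hence $R(x_1,q_1)q_2=R(x_1,q_2)q_1$. The algebra $\g_0$ acts on $U^*\cong\C$ by complex scalars, where $q_1=1$ and $q_2=i$. It follows that $\sum_bR(x_1,q_b)q_b=0$.

Write $R(p_1,q_b)=p_1\wedge w_{b1}+p_2\wedge w_{b2}\in\n_1$. The Bianchi identity gives $w_{12}=w_{21}$. Since $\n_1$ is $\Omega$-orthogonal to $f'$ and $f$,
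$$(w_{11},x_1)=-(w_{12},x_2)=-(w_{22},x_1).$$
Lemma~\ref{Key}(a) now gives
\begin{align*}
0=\sum_b(R(x_1,q_b)q_b,p_1)&=\sum_b\Big((x_1,w_{bb})+\la[f,q_b\wedge x_1],p_1\wedge q_b\ra\Big)+\la f,x_1\wedge q_1\ra\\
&=0-1-1 .
\end{align*}
This contradiction proves the claim.

The algebra $\sll(2,\R)$ is not a quotient of a subalgebra of $\so(E)$, so $\sll(U)\subset\bar\g_0$. Therefore $\sF_1=U\wedge E_2$ for a non-zero subspace $E_2$ invariant under the screen algebra, and $\n_1\subset U\wedge E_2^\perp$. The graded algebra $\g$ then preserves $E_2$, contrary to $(*)$.

\medskip\noindent\textbf{Case 3: $\sF_1=0$ and $\sF_0\ne0$.}
For $F_0\in\sF_0$ we have $(\ad F_0)^2\s_1\subset[F_0,\n_1]=0$. Each eigenvalue of $F_0$ on $U$ is therefore opposite to each of its eigenvalues on $E$. So $F_0$ is a nilpotent element of $\gl(U)$. Hence $\sF_0=\R\,p_1\wedge q_2$ in a suitable basis. The line $\R p_1$ is invariant, and $\n_1\supset[\sF_0,\s_1]=p_1\wedge E$.

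Take $F=p_1\wedge q_2+F_1+F_2\in\sF$ with $F_j\in\s_j$. For each $x\in E$, some element $p_1\wedge x+cz$ lies in $\g$. Its bracket with $F$ is $\Omega(p_1\wedge x,F_1)z$, and this must vanish. So $F_1\in p_1\wedge E$ and $F\in p_1\wedge p_1^\perp$, contrary to \eqref{none}.

\medskip\noindent\textbf{Case 4: $\sF_0=\sF_1=0$.}
Since $[\sF_{-2},\s_1]=0$ and $n\geq1$, we have $\sF_{-2}=0$. So there is a non-zero $f^\sharp\in\sF_{-1}$. By Lemma~\ref{Gr}, $f=[z,f^\sharp]\in\n_1$, and then $[f,f^\sharp]\in\sF_0=0$. By \eqref{br}, the $\gl(U)$-component of $[f,f^\sharp]$ has the entries $\pm(x_a,x_b)$, so it is non-zero. This contradiction completes Step 1.

\medskip
For the plane found in Step 1, Lemma~\ref{Gr}(b) and \eqref{sharp} show that $\n_1$ is coisotropic.

\subsection*{Step 2. Some invariant plane has $z\in\g$ and $\n_1$ coisotropic}

We show that $\g$ is as in item 3. Let $\ell=\R p_1$ with $E_\ell\ne0$. Let $E'\subset E_\ell$ be the sum of the non-trivial irreducible submodules of the screen algebra. There is nothing to prove for $\ell$ if $E'=0$.

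Each $\xi\in\g$ induces a skew endomorphism $a\,p_2\wedge q_2+A+p_2\wedge X$ of $\ell^\perp/\ell$, where $A\in\so(E)$ and $X\in E$. The $E'$-component $c(\xi)$ of $X$ is a $1$-cocycle for the representation $A-a$ on $E'$. Since $\n_1\subset\ell\wedge E_\ell+U\wedge E_\ell^\perp$, this cocycle descends to $\g_0$.

The ideal $\mathfrak e=\g_0\cap\R\,p_1\wedge q_2$ acts trivially on $E'$. So $c(\mathfrak e)$ is an invariant subspace of $E'$ of dimension at most one, and hence it is zero. The quotient $\g_0/\mathfrak e$ embeds in $\R^3\oplus\so(E)$, so it is reductive. By (D), $c$ is a coboundary.

After conjugating by an element of $\exp(p_2\wedge E')$ we have $c=0$. This means that $E'$ is invariant in $\ell^\perp/\ell$. The conjugation does not change the cocycles of the other lines, so we can do this for all $\ell$. Since $\ell\wedge E'\subset\g$, Lemma~\ref{Line}(b), $(*)$ and (A) give both conditions of item 3.

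\subsection*{Step 3. No invariant plane is as in Step 2}

Take $U$ from Step 1. Then $z\in\sF$ and $z\notin\g$. Since $[\n_1,\n_1]\subset\n_2=0$, the space $\n_1$ is Lagrangian. By Lemma~\ref{Symp}(a), $\n_1=\bigoplus_{i=1}^k\ell_i\wedge E_i$ with all $E_i\neq0$.

We have $q_1\wedge q_2\in\m_{-2}$, $[z,q_1\wedge q_2]=H$ and $\la z,q_1\wedge q_2\ra=1$. By \eqref{key} and Lemma~\ref{Gr}(c), we may assume that $\id+H\in\g$ and $\g=\g_0\oplus\n_1$. The algebra $\kk$ contains $H$ and preserves each $\ell_i$. If $k\ge3$, then $\kk=\R H$.

Let $k\le2$. If $\kk$ preserves two distinct lines $\R p_1$ and $\R p_2$, with the $\ell_i$ among them, then $\g$ is decomposable. So $k=1$, $\ell_1=\R p_1$, and $\kk$ contains $z'=p_1\wedge q_2$. If $z'\in\g$, the invariant plane $\Span\{p_1,q_2\}$ is as in Step 2. So $z'\notin\g$. If $\kk$ contained $p_1\wedge q_1$, the adjoint action of a lift of this element to $\g_0$ would have the eigenvalue $-1$ on $\g_0$. Its only eigenvector is $z'$, because the eigenvalues on $\so(E)$ are imaginary. Thus there are two possibilities:
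$$k\ge3,\ \ \kk=\R H;\qquad\text{or}\qquad k=1,\ \ \kk=\Span\{H,z'\},\ \ z'\notin\g .$$

Apply Lemma~\ref{Line}(b) to each $\ell_i$, with $E'=E_i$. The restriction $\h_i$ of the screen algebra to $E_i$ is a Riemannian holonomy algebra. Each $A\in\h_i$ has a lift $A+p\wedge Y\in\g_0$ with $p\in\ell_i$. Here $p\wedge Y\in\kk$ has rank at most one on $U$. So the lift is $A$ if $k\ge3$, and it is $A+\psi(A)z'$ if $k=1$.

The same lemma gives $\sF=\R z$ if $k\ge3$. If $k=1$, it gives $F=p_1\wedge(aq_1+bq_2+cp_2)$. The elements $z$ and $m=p_1\wedge q_1-p_2\wedge q_2$ are orthogonal to $\bar\g$. By \eqref{key}, $R(z)=-az$, so $a=0$. Then $R(m)=2bz'$, so $b=0$. Again $\sF=\R z$.

We claim that the trace on $U$ vanishes on $\g$. It suffices to check this on the values of homogeneous tensors $R$. If $R$ has degree $2$, its only value in $\g_0$ is $R(q_1,q_2)$, which is a multiple of $\id+H$ by \eqref{key}.

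In any other degree $F=0$. Then $R$ is self-adjoint, vanishes on $\bar\g^\perp$, and the trace of $R(\eta)$ on $U$ is $\la\eta,R(H)\ra$. Fix $i$ and choose the basis of $U$ with $p_1\in\ell_i$. From $R(m)=0$ we get $R(H)=2R(p_2,q_2)$. For $T\in\ell_i\oplus E_i$, the elements $T\wedge p_2$ and $T\wedge q_2$ are orthogonal to $\bar\g$. So $R(p_2,q_2)T=0$ by the Bianchi identity. Thus $R(H)$ annihilates all $\ell_i$ and $E_i$. It follows that $R(H)\in\g\cap\R z'=0$, and the claim is proved.

Modulo $\id+H$, $\n_1$ and the lifts above, each element of $\g$ lies in $\kk$. It is traceless on $U$, hence zero. This gives item 4 if $k\ge3$. If $k=1$ it gives item 5; here $\psi\neq0$ because $z'\in\kk$, and $\psi$ vanishes on commutators because $z'\notin\g$.\qed

\section{Proof of Theorem~\ref{T4}}\label{P4}

Let $\g$ be a non-closed Berger algebra containing no non-zero nilpotent element of $\Lambda^\pm$.

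Suppose that $\g$ is not abelian. If one projection to $\Lambda^\pm$ were abelian, then $[\g,\g]$ would contain such a nilpotent element. So each projection is a Borel subalgebra or all of $\Lambda^\pm$. A non-zero ideal $\bar\g\cap\Lambda^\pm$ would again give a nilpotent element of $[\g,\g]\cap\Lambda^\pm$. Thus $\bar\g$ is the graph of an isomorphism between the projections, and this extends to an isomorphism $\Lambda^+\to\Lambda^-$. The graph of the latter is the stabilizer of a non-null vector, so Theorem~\ref{T1} applies.

Now let $\g\subset\Span\{\id,\xi^+,\xi^-\}$ with non-zero $\xi^\pm\in\Lambda^\pm$. We may assume that some $F=F^++F^-\in\sF$ has $F^+\ne0$. For $m\in\Lambda^+$ orthogonal to $\xi^+$, formula \eqref{key} gives
$$[F^+,m]+\la F^+,m\ra\id\in\g .$$
The bracket is non-zero for some such $m$, is proportional to $\xi^+$, and is orthogonal to $F^+$. So $F^+\perp\xi^+$. If $\xi^+$ were nilpotent, a suitable $m$ would give $\xi^+\in\g$. Hence $\xi^+$ is semisimple.

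If $\id\in\g$, then $\xi^+\in\g$. So $\g$ is as in item 3, or it is the sum of $\R\id$ and a Cartan subalgebra. The Cartan subalgebras are $\so(2)\oplus\so(2)$, $\so(1,1)\oplus\so(1,1)$ and $\so(2,\C)$, which give items 2 and 4.

Let $\id\notin\g$. Taking $m=F^+$ shows that $F^+$ is null. In a suitable Witt basis $F^+=z$ and $q_1\wedge q_2\perp\xi^+$. So $\id+H\in\g$ and $\g=\R(\id+H)\oplus\g'$. If $\g'=0$, then $\g$ is as in item 2. Otherwise $\g'=\R\eta$ with $\eta\notin\R H$, and we claim that $\eta\wedge\eta=0$.
\begin{itemize}
\item Suppose that $F^-\neq0$ for some $F\in\sF$. By symmetry $\id+H^-\in\g$, where $H^-\in\Lambda^-$ has the same length as $H$. Then $\eta$ is proportional to $H-H^-$.
\item Otherwise $\sF=\R z$. The tensor $\la z,\cdot\ra(\id+H)$ lies in $\sR(\g)$. Subtracting its multiples shows that $\g'$ is a Berger algebra, which means $\eta\wedge\eta=0$.
\end{itemize}
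Since $\eta$ is not a nilpotent element of $\Lambda^-=\sll(U)$, it is proportional to $p_1\wedge q_1$ for a suitable basis of $U$. So $\g$ is as in item 2.\qed

\section{Realization of Berger algebras}\label{Real}

A coframe $\theta$ with values in $V$ and a $\co(V)$-valued $1$-form $\omega$ define a Weyl connection whenever
\begin{equation}\label{tor}
d\theta+\omega\wedge\theta=0 .
\end{equation}
Let $y$ be the position vector in $V$. A \emph{patch} is a solution of \eqref{tor} on a ball around $0\in V$ that equals $(dy,0)$ on a half-ball $\{u<0\}$, where $u$ is a non-zero linear function. Its holonomy algebra is taken at a point of this flat half.

\begin{lemma}\label{Glue}
A Lie algebra generated by holonomy algebras of patches is the holonomy algebra of a Weyl connection.
\end{lemma}
\begin{proof}
Finitely many patches suffice. Translate their balls so that the closures are disjoint. Remove from $V$ the closed hemispheres that bound the non-flat halves, and extend $(\theta,\omega)$ by $(dy,0)$ outside the balls. The result is a smooth solution on a connected open set. Each loop splits into finitely many paths along which $\omega=0$ and paths inside a ball with both ends in its flat half. So the holonomy group is generated by those of the patches.
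\end{proof}

Fix a smooth function $\rho$ with $\rho(t)=0$ for $t\le0$ and $\rho'(t)>0$ for $t>0$. We construct four kinds of patches. The first is a version of the conformal products of \cite{BM}. The second is a version of the Walker metrics used in \cite{Gal06,Dik}.

\begin{lemma}\label{Pr}
The algebra $\mathfrak a$ of Section~\ref{P1} is generated by holonomy algebras of patches, for any non-zero $V_1,V_2$.
\end{lemma}
\begin{proof}
Take non-zero $z_i\in Z_i$. Write $y=y_1+y_2$, $u_i=(z_i,y)$ and $f=\rho(u_1)u_2$. Put
$$\theta=dy_1+e^fdy_2,\qquad \omega=-\rho'(u_1)u_2\,(z_1\wedge dy_1+du_1\id)+\rho(u_1)\,z_2\wedge dy_2 .$$
Equation \eqref{tor} follows from the symmetry of the maps $\varphi_{z_i}$. The form $\omega-df\,D_2$ takes values in $\mathfrak a$. The gauge transformation $\exp(fD_2)$ therefore makes the connection $\mathfrak a$-valued, so the holonomy algebra lies in $\mathfrak a$. Along $V_1$ we have $\omega=0$, and the Faraday form is $\rho'du_1\wedge du_2$. Hence the holonomy algebra contains all elements \eqref{mix1}.
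\end{proof}

\begin{lemma}\label{Wave}
Let $p$ be a null vector and $E'\subset p^\perp$ a non-zero non-degenerate subspace. Let
$$\Psi(x)=P(x)+b(x)\id+p\wedge\phi(x),\qquad x\in E',$$
be linear in $x$, with $P\in\sP(\so(E'))$ and $\phi(x)\in V$. Assume that $b=0$ unless $p^\perp=\R p\oplus E'$. Then the algebra generated by $\Psi(E')$ and $p\wedge E'$ is generated by holonomy algebras of patches.
\end{lemma}
\begin{proof}
Choose a null vector $q\perp E'$ with $(p,q)=1$. We may assume that $(\phi,q)=0$. Let $u=(p,y)$, $v=(q,y)$ and $\rho=\rho(u)$, and let $x$ be the $E'$-component of $y$. The $2$-form $(P(x)dx\wedge dx)$ on $E'$ is closed by the cyclic identity. So it equals $d\eta$ for a $1$-form $\eta$ with quadratic coefficients. Put
\begin{align*}
\theta&=dy+\rho\,\big(\eta+(b(x)v-(\phi(x),y))\,du\big)\,p,\\
\omega&=\rho\,\Psi(x)\,du+p\wedge\big(\rho\,(P(x)+b(x))\,dx+w\,du\big),
\end{align*}
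where $w$ is an $E'$-valued function. Modulo $p$, the only terms in \eqref{tor} are $\rho\,du\wedge(P+b)dx$ and $\rho\,(P+b)dx\wedge du$, which cancel. The $p$-component vanishes if we define $w$ by
$$(w,dx)=\big(\rho'+\rho^2(b(x)-(\phi(x),p))\big)\eta-\rho\,\big(v\,b(dx)-(\phi(dx),y)\big).$$
This is a patch, and $\omega$ takes values in $\Psi(E')+p\wedge E'$. Along $\R q$ we have $\omega=0$. There the curvature on $(X,q)$, for $X\in E'$, equals $\rho\Psi(X)$ modulo $p\wedge E'$. For the special choice $\Psi(x)=p\wedge x$ we get $\omega=2\rho\,(p\wedge x)\,du$, with holonomy algebra $p\wedge E'$.
\end{proof}

In the next two lemmas $V=U\oplus E\oplus U^*$ with $\dim U=2$. Write $y=y'+u^1q_1+u^2q_2$ with $y'\in U^\perp$, and let $x$ be the $E$-component of $y$. For $\xi\in\co(V)$ preserving $U$, put
$$\alpha=\rho'(u^1)u^2du^1,\qquad \sigma=q_1du^1+\exp(-\rho(u^1)u^2\xi)\,q_2\,du^2 .$$
Then $d\sigma+\alpha\wedge\xi\sigma=0$. Near $0$, the forms $\sigma^a=(p_a,\sigma)$ are a coframe of the $(u^1,u^2)$-plane. Define the function $\kappa$ by $d\alpha=\kappa\,\sigma^1\wedge\sigma^2$.

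\begin{lemma}\label{Surf}
Let $E$ have any signature. Let $\g\subset\co(V)$ be a subalgebra containing $z$ and an element $\xi$ that preserves $U$ and induces $B$ on $U^\perp/U=E$. Suppose that there are endomorphisms $B_{ab}$ of $E$ such that
$$B_{12}-B_{21}=B,\qquad B_{ab}+B_{ba}\text{ is self-adjoint},\qquad \sum_bp_b\wedge B_{ab}x\in\g\ \text{ for all }a,x .$$
Then some patch has a holonomy algebra that contains $\xi$ and lies in $\g$.
\end{lemma}
\begin{proof}
Put
\begin{align*}
\theta&=\sigma+dy'+\alpha\,\xi y'+\tfrac\kappa4\sum_{a,b}\big((B_{ab}+B_{ba})x,x\big)\,\sigma^a\,p_b,\\
\omega&=\alpha\,\xi-\kappa\sum_{a,b}\sigma^a\,(p_b\wedge B_{ab}x)+\big(\tfrac\kappa2(Bx,dx)+\gamma_1\sigma^1+\gamma_2\sigma^2\big)z .
\end{align*}
Modulo $U$, the left side of \eqref{tor} is $\kappa\,\sigma^1\wedge\sigma^2(B-B_{12}+B_{21})x=0$. We have $z\theta=\sigma^1p_2-\sigma^2p_1$. Modulo $\sigma^1\wedge\sigma^2$, the two double sums contribute $\frac\kappa2\,z\theta\wedge(Bx,dx)$ to the $U$-component, and the first $z$-term cancels this.

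What remains is a $U$-valued multiple of $\sigma^1\wedge\sigma^2$. A unique choice of the functions $\gamma_1,\gamma_2$ cancels it. These functions vanish for $u^1\le0$ and for $y'=0$. On the plane $y'=0$ the connection form is $\alpha\xi$, and $d\alpha\neq0$. So $\xi$ lies in the holonomy algebra.
\end{proof}

\begin{lemma}\label{Web}
Let $E=\bigoplus E_i$ be an orthogonal decomposition and $\ell_i\subset U$ lines. Some patch has a holonomy algebra that contains $\id+H$ and lies in $\R(\id+H)\oplus\bigoplus\ell_i\wedge E_i$.
\end{lemma}
\begin{proof}
Take $\xi=\id+H$ and $\ell_i=\R n_i$. Choose the basis of $U$ so that $p_1$ lies on no $\ell_i$. Let $s_i=(n_i,\sigma)$, and let $x_i$ be the $E_i$-component of $y$. For $1$-forms $\tau_i$ on the $(u^1,u^2)$-plane put
$$\theta=\sigma+dy'+\alpha\,x-\tfrac12\sum(x_i,x_i)\,\tau_i\,n_i,\qquad \omega=\alpha\,\xi+\sum\tau_i\,(n_i\wedge x_i).$$
Equation \eqref{tor} holds if
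$$\tau_i\wedge s_i=-d\alpha,\qquad d\tau_i=2\alpha\wedge\tau_i .$$
The first equation gives $\tau_i=\lambda_idu^1+f_is_i$, where $\lambda_i$ is determined and vanishes for $u^1\le0$. The second is then a linear ordinary differential equation for $f_i$ along the curves $s_i=0$. These curves are transversal to the line $u^1=0$. Zero initial data on that line give a patch. Restriction to the plane $y'=0$ shows that $\xi$ lies in its holonomy algebra.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T5}]
With two exceptions, treated at the end, we generate $\g$ by holonomy algebras of patches and apply Lemma~\ref{Glue}.

\medskip\noindent\textbf{Theorem~\ref{T2}.} Apply Lemma~\ref{Wave} with $E'=E$ to all linear lifts $\Psi:E\to\g$ of all $P\in\sP(\h)$, including $P=0$. Their values span $\g$. The algebra $\co(2,n+2)$ is generated by stabilizers of null lines, so it is covered too.

\medskip\noindent\textbf{The algebras \eqref{prod}.} Lemma~\ref{Pr} gives $\mathfrak a$, and it remains to obtain $\f_i$ when $Z_i$ is isotropic. If $Z_i$ is a line and the screen in $V_i$ is non-zero, use Lemma~\ref{Wave} with $E'$ this screen and $b=0$. If that screen is zero, then $\f_i=0$, or $\f_i=\so(V_i)$ and we may take $Z_i=V_i$ instead.

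If $\dim Z_i\ge2$, then $\f_i$ is spanned by $\q_i$ and elements $\xi=cD_i+A$, with $A$ in the screen algebra. Apply Lemma~\ref{Surf} with $U=\Span\{p_1,p_2\}\subset Z_i$, $B_{12}=-B_{21}=A/2$ and $B_{11}=B_{22}=0$.

\medskip\noindent\textbf{Theorem~\ref{T3}, item 3.} Lemma~\ref{Wave} with $E'=E_\ell$ gives lifts of all elements of $\h_\ell$. Modulo these lifts, each $\xi\in\g$ induces an element $B\in\R\id\oplus\so(E_0)$ on $E$. The hypothesis of Lemma~\ref{Surf} is linear in $B$. By Lemma~\ref{Symp}(b), it suffices to verify it in two cases.
\begin{itemize}
\item Let $B=x_1\wedge x_2$ with $p_1\wedge x_1+p_2\wedge x_2\in\n$. Take $B_{ab}x=(x_a,x)x_b$.
\item Let $B=\id$. Choose a Lagrangian subspace $\bigoplus\ell_i\wedge E_i\subset\n$. If $\ell_i=\R(c_1p_1+c_2p_2)$, take $B_{ab}=d_ac_b\id$ on $E_i$, where $d_1c_2-d_2c_1=1$.
\end{itemize}

\noindent\textbf{Theorem~\ref{T3}, items 4 and 5.} Lemma~\ref{Web} gives $\id+H$, and Lemma~\ref{Wave} gives the rest.

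\medskip\noindent\textbf{Theorem~\ref{T4}.} In item 1, let $z\in\g\cap\Lambda^+$. Either $\g$ preserves $U$, or $\g\supset\Lambda^+$. In the latter case $\g$ is generated by its stabilizers of two planes whose bivectors lie in $\Lambda^+$. Apply Lemma~\ref{Surf} with $E=0$. In item 3 with $\xi$ hyperbolic, $\g$ is generated by $\R(\id+H)$ and $\R(\id-H)$, both of the form \eqref{prod}.

The two remaining algebras are realized on $\C^2$. For item 3 with $\xi$ elliptic, use the metric $|\theta^1|^2-|\theta^2|^2$ and
$$\theta=(d\zeta_1,\ e^{\zeta_1\zeta_2}d\zeta_2),\qquad \omega=-\zeta_2\,d\zeta_1\id .$$
The values of $d\omega$ span $\C\id$.

For item 4, use the metric $\operatorname{Re}(\theta^1\theta^2)$. Then $\g=\{\operatorname{diag}(\lambda_1,\lambda_2)\mid\lambda_1+\lambda_2\in\R\}$. With $f=|\zeta_1|^2+\operatorname{Re}(\zeta_1\bar\zeta_2)$ put
$$\theta=(e^{if}d\zeta_1,\ d\zeta_2),\qquad \omega=\operatorname{diag}\big(-i\,df+i(2\bar\zeta_1+\bar\zeta_2)d\zeta_1,\ i\bar\zeta_1d\zeta_2\big).$$
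This form is $\g$-valued and satisfies \eqref{tor}. The values of $d\omega$ span $\operatorname{diag}(1,0)$ and all $\operatorname{diag}(\lambda,\bar\lambda)$, hence all of $\g$.
\end{proof}

\section{Proof of Theorem~\ref{T6}}\label{P6}

Each $\xi\in\g(0)$ is scalar on $W$ and maps $V$ into $W^\perp$. So Lemma~\ref{Surf} applies in $\g(0)$ to any plane $U\subset W$, with $B_{12}=-B_{21}=B/2$ and $B_{11}=B_{22}=0$. By Lemma~\ref{Glue}, $\g(0)$ is a holonomy algebra, and hence a Berger algebra.

Identify $Q$ with $W^*$ and $\kk$ with a subalgebra of $W\wedge W^*$. A tensor $R\in\sR(\kk)\subset\Lambda^2W\otimes\kk$ is then an endomorphism of $\Lambda^2V$. The operator $R+R^*$ is self-adjoint and takes values in $\kk\oplus\Lambda^2W$. Its alternation vanishes by the Bianchi identity for $R$. So it lies in $\sR(\g(\kk))$; this is the algebraic form of the Riemann extension \cite{PW}. Thus $\g(\kk)$ is a Berger algebra if $\kk$ is one.

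Conversely, let $R\in\sR(\g(\kk))$ induce the $\kk$-valued $2$-form $R^Q$. By the Bianchi identity:
\begin{itemize}
\item $R^Q$ vanishes on $\Lambda^2W^\perp$;
\item $R^Q(X,\cdot)\in\kk^{(1)}$ for $X\in W^\perp$;
\item $R^Q|_{\Lambda^2W^*}\in\sR(\kk)$.
\end{itemize}
For $\varphi\in\kk^{(1)}$ and $\lambda\in Q^*$ we have $\lambda\wedge\varphi\in\sR(\kk)$. Since $m\geq2$, the values of these tensors span those of $\varphi$. This proves the first statement.

Now let $Q=\R^3\oplus\R^3$, and write $x'$ and $x''$ for the two copies of $x\in\R^3$. Put
$$\kk=\left\{(A,h,c):=\begin{pmatrix}A+h&c\\0&A-h\end{pmatrix}\ \middle|\ A\in\so(3),\ h,c\in\R\right\}.$$
This is a subalgebra of the exotic holonomy algebra $\so(3)\oplus\sll(2,\R)$ of \cite{CMS}. We apply Berger's second criterion \cite{Ber} to it. We use repeatedly that an element of $\co(3)$ of rank at most two is skew, and that one of rank at most one is zero.

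\medskip\noindent\textbf{$\kk^{(1)}=0$.}
For $\varphi\in\kk^{(1)}$, symmetry gives $\varphi(x')=(0,0,c(x))$ and $\varphi(y'')x'=c(x)y'$. By the rank remark, $c=0$ and $\varphi(y'')=(0,0,\tilde c(y))$. Then $\tilde c(y)w=\tilde c(w)y$ for all $y,w$, so $\tilde c=0$.

\medskip\noindent\textbf{The space $\sR(\kk)$.}
Modulo the first copy of $\R^3$, the Bianchi identity gives
$$R(x',y')=(0,0,c_0(x,y)),\qquad R(x',y'')=(Tx\wedge y,\,-(Tx,y),\,(Sy,x))$$
for some endomorphisms $T,S$ of $\R^3$. The identity for $x',w',y''$ says that the symmetric product $w\odot Tx-x\odot Tw$ is a multiple of the metric. Evaluating on a vector orthogonal to $x$ and $w$ shows that it is zero. So $T$ is a scalar $t$, and then the same identity gives $c_0=0$.

The identity for $x',y'',w''$ says that $R(y'',w'')$ acts on the first copy by $x\mapsto(Sw,x)y-(Sy,x)w$. This map has rank at most two, so it is skew. Hence $S$ is a scalar $s$. The identity for three vectors of the second copy shows that $R(y'',w'')$ has no $c$-component. Thus $\sR(\kk)$ consists of the tensors $R_{t,s}$ given by
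$$R(x',y')=0,\qquad R(x',y'')=(t\,x\wedge y,\,-t(x,y),\,s(x,y)),\qquad R(x'',y'')=(-s\,x\wedge y,0,0),$$
and these do satisfy all the identities. Their values span $\kk$, so $\kk$ is a Berger algebra.

No non-zero $R_{t,s}$ is $\kk$-invariant. Indeed, $(0,1,0)$ annihilates $R_{t,0}$ and multiplies $R_{0,s}$ by a non-zero number. The element $(0,0,1)$ maps $R_{t,0}$ to a tensor whose value on $(x'',y'')$ is $(-2t\,x\wedge y,0,0)$.

\medskip
Suppose that a Weyl connection has holonomy algebra $\g(\kk)$, and pass to the universal cover. Since $\kk^{(1)}=0$, the curvature $R^Q$ of the induced connection on $Q$ lies in $\sR(\kk)$ at every point. In a frame of the holonomy bundle we can therefore write
$$\nabla R^Q=\alpha\otimes R_{1,0}+\beta\otimes R_{0,1}$$
with covectors $\alpha,\beta$. The $h$- and $c$-components of the second Bianchi identity read $\alpha\wedge\varpi=\beta\wedge\varpi=0$. Here $\varpi$ is the $2$-form of rank six with $\varpi(x',y'')=(x,y)$ that vanishes on each copy of $\R^3$. Hence $\alpha=\beta=0$.

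So $R^Q$ is parallel. It is therefore $\kk$-invariant, and hence zero. The holonomy algebra then acts trivially on $Q$, which is a contradiction.\qed

\end{document}
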